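\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Global strong solutions and effective viscosity for the 3D inhomogeneous Navier--Stokes equations with rapidly oscillating density}
\author{Claude}
\date{Autonomous unpublished manuscript}

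\begin{document}
\maketitle

\begin{abstract}
We study the inhomogeneous incompressible Navier--Stokes equations with density-dependent viscosity on $\T^3$, for initial densities that oscillate with arbitrary amplitude at arbitrary frequencies. We prove that small Reynolds number, and in particular large density when $\mu(\rho)=\mu_0\rho^\alpha$ with $\alpha>1$, gives a global strong solution with a threshold independent of the frequencies. At any Reynolds number we identify the high-frequency limit. It is a non-Newtonian fluid whose viscosity tensor is determined by a microstructure that deforms with the flow, and the convergence holds as long as this fluid stays regular. As a consequence we obtain global strong solutions for which the Reynolds number, the viscosity contrast and the density gradient are all arbitrarily large.
\end{abstract}

\section{Introduction}

A mixture of incompressible viscous fluids without surface tension is governed by
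\begin{equation}\label{ins}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv(2\mu(\rho)d),\\
\dv u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\rho$, $u$ and $P$ are the density, velocity and pressure, and $d=\frac12(\nabla u+\nabla u^\top)$. We work on $\T^3=(\mathbb R/2\pi\Z)^3$. The viscosity $\mu$ is any smooth positive function on $(0,\infty)$, the main example being
\begin{equation}\label{power}
\mu(\rho)=\mu_0\rho^\alpha,\qquad \mu_0>0.
\end{equation}

Global weak solutions were constructed by Lions \cite{Li}, and local strong solutions by Cho and Kim \cite{CK}. The known global regularity results are of two main kinds. In the first, $\mu(\rho_0)$ is close to a constant; see \cite{AZ3}, and \cite{AZ2,De,PZ,PW} in two dimensions. In the second, the viscosity may vary widely, but $u_0$ must be small in terms of a Sobolev or Besov norm of the density; see \cite{HLL,HW,NW1,NW2,Zh}.

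Huang, Li and Zhang \cite{HLZ} considered \eqref{power} with $\alpha>1$ in a bounded domain. They showed that the strong solution is global if $\bar\rho\le\rho_0\le C_0\bar\rho$ and $\bar\rho$ exceeds a threshold depending on $C_0$, $\|u_0\|_{H^2}$ and $\|\nabla\rho_0\|_{L^q}$. Their guide was the Reynolds number, which has size $\bar\rho^{1-\alpha}|u_0|$. Indeed, the substitution
\begin{equation}\label{scaling}
\rho=\bar\rho\,\tilde\rho(\bar\rho^{\alpha-1}t,x),\qquad u=\bar\rho^{\alpha-1}\tilde u(\bar\rho^{\alpha-1}t,x)
\end{equation}
preserves \eqref{ins}--\eqref{power} and turns large density into small velocity.

The Reynolds number does not involve $\nabla\rho_0$, but the threshold of \cite{HLZ} does, and $\nabla\rho/\rho$ is a small term in their proof. A finely mixed fluid is in the opposite situation: its viscosity changes by a large factor over very short distances. For such a fluid the second group of results forces $u_0$ to zero as the mixture becomes finer, and the standard local theory gives no uniform lifespan. We ask whether small Reynolds number still guarantees regularity, and what equation governs the mixture. We answer both questions for densities
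\begin{equation}\label{data}
\rho_0(x)=\varrho(x,Kx),\qquad \varrho:\T^3\times\T^N\to(0,\infty),\qquad K\in\Z^{N\times3}.
\end{equation}
The rows of $K$ are $N$ arbitrary wave vectors. No separation of scales and no non-resonance condition is imposed.

We first fix the notation. Points of $\T^3\times\T^N$ are written $(x,y)$, and $\langle f\rangle$ is the mean in $y$. We fix an integer $s>(N+9)/2$ and put
\[
\cH=H^s(\T^{3+N}),\qquad m=\mu(\varrho).
\]
Thus $\cH$ is an algebra contained in $C^3$. We write $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv M)_i=\sum_j\partial_jM_{ij}$. The symmetric part of $M$ is $M^\sym$, and $\adj F=(\det F)F^{-1}$. A strong solution on $[0,T)$ is one with
\begin{equation}\label{class}
\rho,u\in C([0,T);C^3),\qquad u_t,\nabla P\in C([0,T);H^1).
\end{equation}
Throughout, $\varrho\in\cH$ is positive and $u_0\in H^{s+1}(\T^3)$ is divergence free.

\begin{theorem}\label{th1}
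There are $\eta,\delta,C>0$, depending only on $N$, $s$, $\mu$, $\min\varrho$ and $\|\varrho\|_\cH$, with the following property. If $\|u_0\|_{H^{s+1}}\le\eta$, then for every $K\in\Z^{N\times3}$ the problem \eqref{ins}, \eqref{data} has a unique global strong solution, and
\begin{equation}\label{lip}
\int_0^\infty e^{2\delta t}\|\nabla u\|_{L^\infty}^2\,dt\le C\|u_0\|_{H^{s+1}}^2.
\end{equation}
For arbitrary $u_0$, the lifespan has a positive lower bound independent of $K$.

In particular, let \eqref{power} hold with $\alpha>1$, let $u_0$ be arbitrary, and let $\rho_0=\bar\rho\,\varrho(x,Kx)$. The solution is global for every $K$ provided
\[
\bar\rho\ge\Lambda_0:=\big(\|u_0\|_{H^{s+1}}/\eta\big)^{1/(\alpha-1)}.
\]
\end{theorem}

Next take $N=3$ and $\rho_0=\varrho(x,nx)$ with $n\to\infty$. We write the limit system in Lagrangian coordinates. Its unknowns are a velocity $v(t,x)$, a corrector $v_1(t,x,y)$ with $\langle v_1\rangle=0$, and a pressure $q(t,x,y)$. Set
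\begin{equation}\label{effdef}
\begin{gathered}
G=\nabla_xv+\nabla_yv_1,\qquad F=I+\int_0^tG\,dt',\qquad A=\adj F,\\
S=2m(GA)^\sym-qI.
\end{gathered}
\end{equation}
The \emph{effective system} is
\begin{equation}\label{eff}
\left\{\begin{array}{l}
\langle\varrho\rangle v_t=\dv_x\langle SA^\top\rangle,\qquad v|_{t=0}=u_0,\\
\dv_y(SA^\top)=0,\qquad \tr(GA)=0.
\end{array}\right.
\end{equation}
Let $0<T\le\infty$. We call a solution \emph{regular} on $(0,T)$ if $q=q_1+q_2(t,x)$ and, for some $\delta>0$,
\[
e^{\delta t}(G,q_1)\in H^{1/4}(0,T;\cH),\qquad e^{\delta t}(v_t,\nabla q_2)\in H^{-1/4}(0,T;\cH).
\]
Smooth solutions on a compact time interval are regular.

\begin{theorem}\label{th2}
Let $N=3$.

{\rm(a)} The system \eqref{eff} has a regular solution on some interval $(0,T)$. If $\|u_0\|_{H^{s+1}}\le\eta$, one can take $T=\infty$.

{\rm(b)} Let $(v,v_1,q)$ be any regular solution on $(0,T)$, $T\le\infty$. There is $n_0$ such that, for $n\ge n_0$, the problem \eqref{ins} with data $(\varrho(x,nx),u_0)$ has a unique strong solution $(\rho_n,u_n)$ on $[0,T)$. If $X_n$ is the flow of $u_n$, then as $n\to\infty$
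\begin{equation}\label{conv}
\sup_{t<T}\|u_n\circ X_n-v\|_{L^\infty}+\int_0^T\big\|(\nabla u_n)\circ X_n-(GA)(t,x,nx)\big\|_{L^\infty}dt\to0.
\end{equation}
Existence on $[0,T)$ persists for all data in a neighbourhood of $(\varrho,u_0)$ in $\cH\times H^{s+1}$ that does not depend on $n\ge n_0$.
\end{theorem}

Part (b) requires no smallness of the velocity, the deformation or the contrast. It yields the following large solutions.

\begin{theorem}\label{th3}
Let $u_0=(U_0(x_1,x_2),0)$, where $U_0$ is any smooth divergence-free field on $\T^2$. Let $\varrho=\varrho(x,y_3)$ be smooth and positive, with $\langle\varrho\rangle$ and $\langle\mu(\varrho)\rangle$ independent of $x$. There are $n_0$ and $\eta_0>0$ such that \eqref{ins} has a unique global strong solution for all data $(\varrho'(x,nx),u_0')$ with $\dv u_0'=0$ and
\[
n\ge n_0,\qquad \|\varrho'-\varrho\|_{H^s(\T^6)}+\|u_0'-u_0\|_{H^{s+1}(\T^3)}\le\eta_0 .
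\]
\end{theorem}

\begin{remark}
Theorem \ref{th3} applies to $\rho_0=r(nx_3+\varphi(x))$ for any smooth positive periodic $r$ and any smooth periodic $\varphi$. The size of $U_0$ and the ratio $\max r/\min r$ are arbitrary, and so is $\alpha$ in \eqref{power}. For constant density, the stability of planar flows under three-dimensional perturbations is classical \cite{PRST}. Here the density is far from any function of $(x_1,x_2)$.
\end{remark}

\begin{remark}\label{euler}
Let $X=x+\int_0^tv\,dt'$, $u=v\circ X^{-1}$ and $\rho^*=\langle\varrho\rangle\circ X^{-1}$. By \eqref{conv}, $u_n\to u$ uniformly and $\rho_n\rightharpoonup\rho^*$ on bounded time intervals. We show in Section \ref{s4} that
\begin{equation}\label{effeuler}
\rho^*(u_t+u\cdot\nabla u)+\nabla P^*=\dv\big(\mathbb A\,(\nabla u)^\sym\big),\qquad \dv u=0,
\end{equation}
where $\mathbb A$ is the effective viscosity tensor of the deformed cell carried by each particle. For layers, $\varrho=\varrho(x,y_3)$, and symmetric trace-free $E$,
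\begin{equation}\label{lam}
E:\mathbb AE=2\langle m\rangle|E|^2-4\big(\langle m\rangle-\langle m^{-1}\rangle^{-1}\big)\,|E\nu-(\nu\cdot E\nu)\nu|^2,
\end{equation}
where $\nu$ is the unit vector along $(\nabla X)^{-\top}e_3$. This is an anisotropic fluid of Ericksen's type \cite{Er}. It is Newtonian only if $m$ does not oscillate.
\end{remark}

\begin{remark}
Effective viscosities for a frozen microstructure are well understood; see \cite{DG,GS}. For a microstructure moved by the flow, there are formal two-scale models \cite{LS}, rigorous results for dilute suspensions \cite{HS}, and rigorous results for one-dimensional compressible flow \cite{E,Se}. We know of no earlier derivation for \eqref{ins} with viscosity oscillations of finite amplitude.
\end{remark}

\begin{remark}
We do not decide whether small Reynolds number implies regularity for every smooth density, with a threshold depending only on its bounds. The structure \eqref{data} is essential to our proof, so general random mixtures are not covered. Nor do we treat walls, vacuum or the whole space.
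\end{remark}

We outline the proof. In Lagrangian coordinates the density is frozen, and we seek the solution as a function of $(x,y)$. The gradient becomes $\D=\nabla_x+K^\top\nabla_y$. This operator is not elliptic on $\T^{3+N}$, but it commutes with $\partial_x$ and $\partial_y$. Energy estimates therefore control $\D v$ in $\cH$, hence in $L^\infty$, without ever applying $\D$ to a coefficient. This lifting goes back to Kozlov \cite{Ko} and to the singular systems of nonlinear geometric optics \cite{JMR}. For the Lagrangian approach to \eqref{ins} see \cite{DM}.

The main obstacle is the pressure. The natural estimates bound neither the pressure nor its gradient uniformly in $K$, and the incompressibility constraint depends on time. We split the pressure into a part bounded in $\cH$ and a part whose gradient is half a time derivative less regular; the use of half derivatives for parabolic problems goes back to Kaplan \cite{Ka}. The problem then becomes a polynomial equation on one fixed Hilbert space, in which $K$ enters only through bounded Fourier multipliers. These have strong limits as $n\to\infty$, and all three theorems follow from an inverse function theorem that is uniform in $K$.

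\section{Preliminaries}

Let $\D_j=\partial_{x_j}+\sum_lK_{lj}\partial_{y_l}$, and let $\Dv$ be the divergence formed with $\D$. On the mode $e^{i(\xi\cdot x+k\cdot y)}$, the operator $\D$ has symbol $i\zeta$, where
\[
\zeta=\xi+K^\top k\in\Z^3.
\]
The restriction of $f$ to the \emph{leaf} through $y$ is $f^y(x)=f(x,Kx+y)$. We have
\begin{equation}\label{leaf}
(\D f)^y=\nabla f^y,\qquad \|f\|_{L^2}^2=\int_{\T^N}\|f^y\|_{L^2(\T^3)}^2\,dy.
\end{equation}
A Fourier multiplier in $\zeta$ acts on each leaf as the same multiplier on $\T^3$. In particular, the projection $\mZ$ onto the modes with $\zeta=0$ is the mean over each leaf.

Fix $\delta\in(0,\frac12]$. For $|\theta|<\frac12$, let $\HH^\theta$ be the space of $f$ supported in $t\ge0$ with $e^{\delta t}f\in H^\theta(\mathbb R;\cH)$. For an interval $J$, put $\HH^\theta(J)=1_J\HH^\theta$. A map is \emph{causal} if, for each $t$, its value on $(0,t)$ depends only on its argument on $(0,t)$. The Laplace variable is $\lambda$, and $\kappa=(\lambda+1)^{1/2}$.

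\begin{lemma}\label{time}
{\rm(1)} Multiplication by $1_J$ is bounded on $\HH^\theta$, uniformly in $J$. If $|J|\to0$ or $\inf J\to\infty$, then $\|1_Jf\|_{\HH^\theta}\to0$, uniformly for $f$ in a compact set. Moreover
\[
\|1_Jf\|_{\HH^{-1/4}}\le C\min\{1,|J|^{1/4}\}\|f\|_{\HH^0}.
\]

{\rm(2)} A bounded holomorphic function on $\{\mathrm{Re}\,\lambda>-\delta\}$, with values in the bounded operators on $\cH$, defines a bounded causal operator on $\HH^\theta$. The map $\kappa:\HH^{1/4}\to\HH^{-1/4}$ is an isomorphism, and it and its inverse are causal. If $f\in\HH^{1/4}$, then $w=\kappa^{-1}f$ is continuous in time, $w(0)=0$, $w_t+w=\kappa f$, and
\[
\sup_t e^{\delta t}\|w\|_\cH+\|w\|_{\HH^0}\le C\|f\|_{\HH^{1/4}}.
\]

{\rm(3)} Put $|a|_J=\|a\|_{L^\infty(J;\cH)}+\|a_t\|_{L^2(J;\cH)}$. Then $|ab|_J\le C|a|_J|b|_J$, and $\|af\|_{\HH^\theta}\le C|a|_J\|f\|_{\HH^\theta}$ for $f\in\HH^\theta(J)$.
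\end{lemma}

\begin{proof}
The indicator of a half-line is a multiplier of $H^\theta(\mathbb R)$ for $|\theta|<\frac12$ \cite[Ch.~1, \S11]{LM}, and its norm is invariant under translation. This gives the first claim in (1). The second holds for smooth compactly supported $f$, and then follows by density. The third is dual to $H^{1/4}(\mathbb R)\subset L^2\cap L^4$.

Part (2) follows from the theorems of Plancherel and Paley--Wiener and the embedding $H^{3/4}(\mathbb R)\subset C_b$. For (3), extend $a$ by constants outside $J$. Multiplication by $a$ and its adjoint are bounded on $L^2(\mathbb R;\cH)$ and $H^1(\mathbb R;\cH)$ by $C|a|_J$. Interpolation and duality finish the proof.
\end{proof}

We also use the saddle point theorem of Brezzi \cite{Br}.

\begin{lemma}\label{brezzi}
Let $V,Q$ be Hilbert spaces, and let $\mathfrak a$, $\mathfrak b$ be bounded sesquilinear forms on $V\times V$ and $V\times Q$. Suppose that
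\[
|\mathfrak a(w,w)|\ge c\|w\|_V^2,\qquad \sup_{\|w\|_V=1}|\mathfrak b(w,q)|\ge c\|q\|_Q .
\]
Then $(w,q)\mapsto\big(\mathfrak a(w,\cdot)-\overline{\mathfrak b(\cdot,q)},\ \mathfrak b(w,\cdot)\big)$ is an isomorphism from $V\times Q$ onto its antidual. The inverse is bounded in terms of $c$ and the norms of the forms.
\end{lemma}

The last lemma is the contraction principle for $\Phi\mapsto\Phi-D\cN(\Phi_*)^{-1}\cN(\Phi)$.

\begin{lemma}\label{ift}
Let $\cN$ be a $C^2$ map of a Banach space to itself and let $B\ge1$. Suppose that $\|D^2\cN\|\le B$ on the unit ball about $\Phi_*$, that $\|D\cN(\Phi_*)^{-1}\|\le B$, and that $\|\cN(\Phi_*)\|\le(4B^3)^{-1}$. Then $\cN$ has a zero $\Phi$ with $\|\Phi-\Phi_*\|\le2B\|\cN(\Phi_*)\|$.
\end{lemma}

\section{A priori estimates}

No constant in this section depends on $K$. The lifted Lagrangian form of \eqref{ins} is
\begin{equation}\label{lag}
\varrho v_t=\Dv(SA^\top),\qquad \tr(GA)=0,\qquad G=\D v,
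\end{equation}
with $F$, $A$ and $S$ built from $G$ and $q$ as in \eqref{effdef}. Whenever $F=I+\D W$, Piola's identity $\Dv A^\top=0$ holds. We remove the mean motion of each leaf by setting
\[
c=\frac{\mZ(\varrho u_0)}{\mZ\varrho},\qquad v^0=e^{-t}(u_0-c).
\]
Since $\mZ\varrho\ge\min\varrho$, we have $\|c\|_\cH\le C\|u_0\|_{H^s}$. Also $\D c=0$ and $\mZ(\varrho v^0)=0$.

Let $\omega=(\lambda+1+|\zeta|^2)^{1/2}$, and define the multipliers
\begin{equation}\label{mult}
\ma=\frac\kappa\omega,\qquad \mb=\frac{|\zeta|}\omega,\qquad \me=\frac{i\zeta}{|\zeta|}\quad(\me=0\text{ if }\zeta=0).
\end{equation}
For $\mathrm{Re}\,\lambda\ge-\frac12$ they are holomorphic in $\lambda$ and bounded by $1$. They satisfy $\ma^2+\mb^2=1$, and $|\omega|^2$ is comparable to $1+|\lambda|+|\zeta|^2$.

When $N=3$ we allow one more value, $K=\infty$, defined as the limit of $K=nI$. On modes with $k=0$ we keep \eqref{mult} with $\zeta=\xi$. On modes with $k\ne0$ we put $\ma=0$, $\mb=1$ and $\me=ik/|k|$. The projection $\mZ$ becomes the mean over $\T^6$. By dominated convergence,
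\begin{equation}\label{strong}
\ma,\mb,\me,\mZ\ \text{ for }K=nI\text{ converge strongly on }\HH^\theta\text{ to those for }K=\infty.
\end{equation}

The unknown is a pair $\Phi=(\Psi,\Pi)$ of a real vector and a real scalar, in the space $\E=(\HH^{1/4})^4$. It determines
\begin{equation}\label{param}
\begin{gathered}
v=v^0+\kappa^{-1}\ma\Psi,\qquad G=e^{-t}\nabla u_0+(\mb\Psi)\otimes\me,\\
q_1=\mb\Pi,\qquad R=\kappa\ma\me\Pi,
\end{gathered}
\end{equation}
and then $F=I+\int_0^tG\,dt'$ and $A=\adj F$. For finite $K$ we have $G=\D v$. Define $\cN_K=(\cN^1,\cN^2)$ by
\begin{equation}\label{N}
\begin{aligned}
\cN^1&=\ma\kappa^{-1}\big[\varrho v_t+\varrho\mZ(\varrho v)+A^\top R\big]-\mb\big[(2m(GA)^\sym-q_1I)A^\top\big]\me,\\
\cN^2&=\mb\tr(GA)+\ma\kappa^{-1}\me\cdot\big[A(v_t+v)+A_tv\big]+\mZ\Pi .
\end{aligned}
\end{equation}
Here $(M\me)_i=\sum_j\me_jM_{ij}$, and time derivatives are taken on $(0,\infty)$. On $\E(0,T)$ we use the map $1_{(0,T)}\cN_K$, which we denote by the same symbol.

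The main estimate is the following.

\begin{proposition}\label{pr}
Let $\delta$ be small enough. In each of the following cases $D\cN_K(\Phi_*)$ is invertible on $\E(0,T)$, with inverse bounded independently of $K$:
\begin{enumerate}
\item[\rm(1)] $\Phi_*=0$, $T=\infty$, and $\|u_0\|_{H^{s+1}}$ is small;
\item[\rm(2)] $\Phi_*=0$, $u_0$ is arbitrary, and $T$ is small;
\item[\rm(3)] $N=3$, $T\le\infty$, $\Phi_*\in\E(0,T)$ is a zero of $\cN_\infty$, and $K=nI$ with $n$ large.
\end{enumerate}
In {\rm(1)} and {\rm(2)}, $K$ is arbitrary, $K=\infty$ is allowed, and the smallness conditions do not depend on $K$.
\end{proposition}

We begin with the mapping properties of $\cN_K$.

\begin{lemma}\label{map}
The map $\cN_K:\E\to\E$ is causal and polynomial. On bounded sets, $\cN_K$ and its first two derivatives are bounded and depend on $(\varrho,u_0)\in\cH\times H^{s+1}$ in a locally Lipschitz way, uniformly in $K$. For fixed $\Phi$, $\cN_{nI}(\Phi)\to\cN_\infty(\Phi)$ as $n\to\infty$.
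\end{lemma}

\begin{proof}
By Lemma \ref{time}(2), the formulas \eqref{param} define bounded causal affine maps from $\E$ to
\begin{equation}\label{spaces}
G,q_1\in\HH^{1/4},\qquad R,\ v_t+v\in\HH^{-1/4},\qquad v\in\HH^0,\qquad e^{\delta t}v\in L^\infty(\cH).
\end{equation}
Here $v_t+v=\kappa\ma\Psi$. Since $\delta>0$, we have $|F-I|_{(0,\infty)}\le C\|G\|_{\HH^0}$. The matrix $A$ is quadratic in $F$, so $|A|_{(0,\infty)}$ and $\|A_t\|_{\HH^0}$ are controlled as well.

By Lemma \ref{time}(3), the brackets following $\kappa^{-1}$ in \eqref{N} belong to $\HH^{-1/4}$, and the other terms belong to $\HH^{1/4}$. Thus $\cN_K$ is composed of the data, of uniformly bounded multipliers, and of bounded multilinear maps that do not involve $K$. This proves the bounds.

Finally, \eqref{strong} gives the convergence of $c$ in $\cH$ and of each quantity in \eqref{spaces}. Hence $\cN_{nI}(\Phi)$ converges.
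\end{proof}

Next we check that \eqref{N} encodes the right equations.

\begin{lemma}\label{zero}
For finite $K$, a zero of $\cN_K$ in $\E(0,T)$ gives a solution of \eqref{lag} on $(0,T)$ with $v(0)=u_0-c$. A zero of $\cN_\infty$ gives a regular solution of \eqref{eff}, with velocity $v+c$. Conversely, if $\delta$ is small enough, a given regular solution of \eqref{eff} arises in this way, up to a function of $t$ in the pressure.
\end{lemma}

\begin{proof}
Let $K$ be finite. Put $q=\mb^{-1}\Pi$ on the modes $\zeta\ne0$, and $\mZ q=0$. Then
\[
q-q_1=\kappa\ma|\zeta|^{-1}\Pi,\qquad \D(q-q_1)=R,\qquad A^\top R=\Dv\big((q-q_1)A^\top\big),
\]
the last by Piola's identity. Also $\ma\kappa^{-1}=\omega^{-1}$ and $\mb M\me=\omega^{-1}\Dv M$.

Let $g=\tr(GA)$. By Piola's identity, $g=\D\cdot(Av-v^0)$, so $\mZ g=0$. The field $Av-v^0$ vanishes at $t=0$, and
\[
(\partial_t+1)(Av-v^0)=A(v_t+v)+A_tv.
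\]
The middle term of $\cN^2$ is therefore $\ma\kappa|\zeta|^{-1}g=\ma^2\mb^{-1}g$. Since $\ma^2+\mb^2=1$, we obtain
\begin{equation}\label{Nid}
\cN^1=\omega^{-1}\big[\varrho v_t+\varrho\mZ(\varrho v)-\Dv(SA^\top)\big],\qquad \cN^2=\mb^{-1}g+\mZ\Pi .
\end{equation}
On each mode, $\omega^{-1}$ and $\mb^{-1}$ have causal inverses. So at a zero, the bracket and $g$ vanish on $(0,T)$. Applying $\mZ$ to the bracket, we see that $M=\mZ(\varrho v)$ solves $M_t+(\mZ\varrho)M=0$ with $M(0)=0$. Hence $M=0$, and \eqref{lag} holds.

Now let $K=\infty$. Then $v$ does not depend on $y$, and $G=\nabla_xv+\nabla_yv_1$ with $v_1=|k|^{-1}\Psi$ on the modes $k\neq0$. Moreover $R=\nabla q_2(t,x)$, and we put $q=q_1+q_2$. Write $X=x+\int_0^t(v+c)\,dt'$. For fixed $(t,x)$, the matrix $F$ is $\nabla_xX$ plus a periodic gradient in $y$. Since minors are null Lagrangians,
\begin{equation}\label{null}
\begin{gathered}
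\dv_yA^\top=0,\qquad \langle A\rangle=\adj\nabla_xX,\\
\dv_x\langle A\rangle^\top=0,\qquad \langle g\rangle=\dv_x(\langle A\rangle v).
\end{gathered}
\end{equation}
On the modes $k\ne0$ we get $\cN^1=-|k|^{-1}\dv_y(SA^\top)$ and $\cN^2=g$. On the modes $k=0$, \eqref{null} lets us repeat the computation above. It gives \eqref{Nid} with $\varrho$, $SA^\top$ and $g$ replaced by their means in $y$. Hence \eqref{eff} holds, and the solution is regular by \eqref{spaces}.

Conversely, take a regular solution, decrease $\delta$ if necessary, and subtract $c$ from $v$. Then $\mZ(\varrho v)=0$, so $v\in\HH^0$ by Poincar\'e's inequality. Put $\Pi=\mb q$, and
\[
\Psi=\omega(v-v^0)\quad(k=0),\qquad \Psi=|k|v_1\quad(k\ne0).
\]
On the modes $k=0$ we have
\[
\Psi=\ma\kappa^{-1}(v_t+v)+\mb|\xi|(v-v^0),\qquad \mb q_2=\ma\kappa^{-1}|\xi|q_2.
\]
Hence $\Phi\in\E(0,T)$, and the identities just proved give $\cN_\infty(\Phi)=0$.
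\end{proof}

We turn to the linear theory. For $\Phi\in\E$ put $w=\kappa^{-1}\ma\Psi$ and $H=(\mb\Psi)\otimes\me$, and let $q_1,R$ be as in \eqref{param}. For a time-independent $F\in\cH$ with $A=\adj F$, define $L_F=(L^1,L^2)$ by
\begin{equation}\label{L}
\begin{aligned}
L^1\Phi&=\ma\kappa^{-1}\big[\varrho w_t+\varrho\mZ(\varrho w)+A^\top R\big]-\mb\big[(2m(HA)^\sym-q_1I)A^\top\big]\me,\\
L^2\Phi&=\mb\tr(HA)+\ma\kappa^{-1}\me\cdot\big[A(w_t+w)\big]+\mZ\Pi .
\end{aligned}
\end{equation}

\begin{lemma}\label{frozen}
Let $K$ be finite, and let $F=I+\D W$ with $W\in\cH$, $\|F\|_\cH\le B_0$ and $\det F\ge\frac12$. There are $\delta_0,C>0$, independent of $K$ and depending on $F$ only through $B_0$, such that for $\delta\le\delta_0$ the operator $L_F$ has a causal inverse on $\E$ of norm at most $C$. The same holds for $K=\infty$ and $F=I$.
\end{lemma}

\begin{proof}
After the Laplace transform, $L_F$ is a holomorphic family $L(\lambda)$. The factors $\kappa^{\pm1}$ combine into the bounded scalars $1$, $\lambda/(\lambda+1)$ and $1/(\lambda+1)$. So $L(\lambda)$ is a finite sum of products of bounded Fourier multipliers and multiplications by functions bounded in $\cH$. By Lemma \ref{time}(2), it suffices to bound $L(\lambda)^{-1}$ on $\cH$ for $\mathrm{Re}\,\lambda\ge-\delta_0$.

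\emph{Step 1: the bound in $L^2$.} By \eqref{leaf} we may work on one leaf. Let $V=H^1(\T^3)$ and $Q=L^2(\T^3)/\mathbb C$, with norms
\[
\begin{aligned}
\|w\|_V^2&=(1+|\lambda|)\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2,\\
\|q\|_Q^2&=\inf_{q=q'+q''}\big(\|q'\|_{L^2}^2+(1+|\lambda|)^{-1}\|\nabla q''\|_{L^2}^2\big).
\end{aligned}
\]
Their Fourier weights are $1+|\lambda|+|\zeta|^2$ and $|\zeta|^2/(1+|\lambda|+|\zeta|^2)$. These are comparable to $|\omega|^2$ and $|\mb|^2$.

Put $w=\omega^{-1}\Psi$ and $q=\mb^{-1}(\Pi-\mZ\Pi)$. The computation that gave \eqref{Nid} now gives
\[
\begin{aligned}
\omega L^1\Phi&=\lambda\varrho w+\varrho\mZ(\varrho w)-\dv\big((2m(\nabla w\,A)^\sym-qI)A^\top\big),\\
L^2\Phi&=\mb^{-1}\tr(\nabla w\,A)+\mZ\Pi.
\end{aligned}
\]
On the component $\mZ\Pi$ the operator is the identity. On the rest, invertibility of $L(\lambda)$ in $L^2$ is, with comparable bounds, the conclusion of Lemma \ref{brezzi} for
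\[
\begin{aligned}
\mathfrak a(w,w')&=\int\Big(\lambda\varrho w\cdot\overline{w'}+\mZ(\varrho w)\cdot\overline{\mZ(\varrho w')}+2m(\nabla w\,A)^\sym:\overline{(\nabla w'A)^\sym}\Big)dx,\\
\mathfrak b(w,q)&=\int\tr(\nabla w\,A)\,\overline q\,dx .
\end{aligned}
\]

The map $Y(x)=x+W^y(x)$ is a local diffeomorphism of $\T^3$ homotopic to the identity, hence a diffeomorphism. Its Lipschitz constant and that of its inverse are bounded in terms of $B_0$. Composition with $Y$ therefore preserves the norms of $V$ and $Q$ up to constants independent of $\lambda$ and $K$. If $w=\tilde w\circ Y$ and $q=\tilde q\circ Y$, then
\[
\nabla w\,A=(\det F)(\nabla\tilde w)\circ Y,\qquad \mathfrak b(w,q)=\int\dv\tilde w\;\overline{\tilde q}\,dY.
\]
By Fourier series, the supremum of the last integral over $\|\tilde w\|_V=1$ is $\|\tilde q\|_Q$. So $\mathfrak b$ is bounded and satisfies the inf-sup condition.

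The form $\mathfrak a$ is bounded on $V$. Write $\mathfrak a(w,w)=\lambda\alpha_0+\beta_0$ with $\alpha_0=\int\varrho|w|^2$. Korn's inequality $2\|(\nabla\tilde w)^\sym\|_{L^2}^2\ge\|\nabla\tilde w\|_{L^2}^2$ and Poincar\'e's inequality give
\[
C\beta_0\ge\|\nabla w\|_{L^2}^2+|\mZ(\varrho w)|^2\ge C^{-1}\|w\|_{H^1}^2.
\]
Thus $\beta_0\ge2\delta_0\alpha_0$ for some $\delta_0\in(0,\frac12]$. If $\mathrm{Re}\,\lambda\ge-\delta_0$, it follows that $\beta_0\le2|\mathfrak a(w,w)|$ and $|\lambda|\alpha_0\le3|\mathfrak a(w,w)|$. Hence $\mathfrak a$ is coercive, and $\|L(\lambda)^{-1}\|_{L^2\to L^2}\le C$.

\emph{Step 2: derivatives.} Let $\partial^\beta$ be a derivative in $(x,y)$ of order $j$, $1\le j\le s$. It commutes with all Fourier multipliers. For $a\in\cH$, the function $\nabla_{x,y}a$ is a multiplier of $H^{j-1}$, because $s-1>(N+3)/2$. Hence
\[
\|[\partial^\beta,L(\lambda)]\Phi\|_{L^2}\le C\|\Phi\|_{H^{j-1}}.
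\]
Only ordinary derivatives of $\varrho$, $m$ and $A$ appear here, so $C$ does not depend on $K$. Step 1 gives
\[
\|\Phi\|_{H^j}\le C\big(\|L(\lambda)\Phi\|_{H^j}+\|\Phi\|_{H^{j-1}}\big).
\]
Difference quotients show in the same way that $\Phi\in H^j$ if $\Phi\in H^{j-1}$ and $L(\lambda)\Phi\in H^j$. Induction on $j$ yields the bound on $\cH$.

\emph{Step 3: $K=\infty$ and $F=I$.} For $K=nI$, the operator $L(\lambda)$ and its adjoint on $\cH$ are bounded below uniformly in $n$. Both converge strongly as $n\to\infty$. The limit and its adjoint are then bounded below by the same constant, so the limit is invertible.
\end{proof}

On a time interval where the solution changes little, $D\cN_K$ is close to a frozen operator.

\begin{lemma}\label{pert}
Let $\Phi_*$ lie in a bounded subset of $\E$, and let $v,G,q_1,R,F$ be its associated quantities. For $J=(t_0,t_1)$ put
\[
\mathcal E(J)=\|1_J(G,q_1)\|_{\HH^{1/4}}+\|1_J(R,v_t+v)\|_{\HH^{-1/4}}+\min\{1,|J|^{1/4}\}\sup_J\|v\|_\cH .
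\]
Then, for all $\Phi\in\E(J)$,
\[
\big\|1_J\big(D\cN_K(\Phi_*)-L_{F(t_0)}\big)\Phi\big\|_\E\le C\mathcal E(J)\|\Phi\|_\E .
\]
\end{lemma}

\begin{proof}
Let $w$, $H$ and $\dot A$ be the variations of $v$, $G$ and $A$ in the direction $\Phi$. They vanish before $t_0$, and
\[
|\dot A|_J+\|\dot A_t\|_{\HH^0}+\sup_te^{\delta t}\|w\|_\cH\le C\|\Phi\|_\E,\qquad |A-A(t_0)|_J\le C\mathcal E(J).
\]
By causality we may multiply the brackets in \eqref{N} and \eqref{L} by $1_J$ before applying the outer multipliers. The difference then consists of three kinds of terms.

The first kind contains a factor $A-A(t_0)$ multiplying $H$, $w_t+w$, or the variation of $q_1$ or $R$. The second contains a factor $\dot A$ multiplying one of $G$, $q_1$, $R$ and $v_t+v$. Both kinds are bounded by $C\mathcal E(J)\|\Phi\|_\E$, by Lemma \ref{time}(3).

The remaining terms are $A_tw$ and $\dot A_tv$. Lemma \ref{time}(1) gives
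\[
\begin{aligned}
\|1_JA_tw\|_{\HH^{-1/4}}&\le C\|1_JG\|_{\HH^0}\sup_J\|w\|_\cH,\\
\|1_J\dot A_tv\|_{\HH^{-1/4}}&\le C\min\{1,|J|^{1/4}\}\sup_J\|v\|_\cH\,\|\dot A_t\|_{\HH^0}.
\end{aligned}
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr}]
Both $L_F$ and its inverse are causal. Hence $1_JL_F$ is invertible on $\E(J)$, with inverse $1_JL_F^{-1}$ bounded uniformly in $J$.

If $\Phi_*=0$, then $v=v^0$, $G=e^{-t}\nabla u_0$ and $q_1=R=v_t+v=0$. In case (1) we have $\mathcal E(0,\infty)\le C\|u_0\|_{H^{s+1}}$. In case (2) we have $\mathcal E(0,T)\le CT^{1/4}$, since $\|1_{(0,T)}\|_{H^{1/4}}\le CT^{1/4}$ for $T\le1$. Both cases follow from Lemma \ref{frozen} with $F=I$, Lemma \ref{pert} and a Neumann series.

In case (3), let $F_n$ be the matrix associated with $\Phi_*$ when $K=nI$. It has the form $I+\D W_n$. By \eqref{strong}, $F_n\to F_\infty$ in $L^\infty(0,T;\cH)$. By Lemma \ref{zero}, $\partial_t\det F_\infty=\tr(GA)=0$ on $(0,T)$, so $\det F_\infty=1$ there. For large $n$, Lemma \ref{frozen} therefore applies to every $F_n(t)$, $t<T$, with the same constants. Fix $\delta\le\delta_0$.

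As $n$ varies, the quantities $G,q_1,R,v_t+v$ form convergent sequences in the spaces \eqref{spaces}, and $\|v\|_\cH\le Ce^{-\delta t}$. By Lemma \ref{time}(1), we can split $(0,T)$ into finitely many intervals $J_1,\dots,J_r$, independent of $n$, on which $\mathcal E(J_i)$ is as small as we wish. If $T=\infty$, the last interval is unbounded.

Now $\E(0,T)$ is the topological direct sum of the spaces $\E(J_i)$. By causality, $D\cN_{nI}(\Phi_*)$ is block lower triangular in this decomposition. By Lemmas \ref{frozen} and \ref{pert}, its diagonal blocks have uniformly bounded inverses. By Lemma \ref{map}, the other blocks are uniformly bounded. Solving successively on $J_1,\dots,J_r$ gives an inverse bounded independently of $n$.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}\label{s4}

We first return to the physical variables. Let $K$ be finite and let $\Phi$ be a zero of $\cN_K$ on $(0,T)$. Restrict all functions to the leaf $y=0$, and put
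\[
X=x+\int_0^t(v+c)\,dt',\qquad \rho=\rho_0\circ X^{-1},\qquad u=(v+c)\circ X^{-1}.
\]
Then $\nabla X=F$ and $\det F=1$, so $X(t)$ is a volume-preserving diffeomorphism. Since $v$ and $F$ are continuous in time with values in $\cH\subset C^3$, we have $\rho,u\in C([0,T);C^3)$. Moreover
\begin{equation}\label{grad}
(\nabla u)\circ X=(GA)(t,x,Kx).
\end{equation}

Test \eqref{lag} with $\phi\circ X$, where $\phi$ is smooth and divergence free. The pressure drops out, and we find that $(\rho,u)$ is a weak solution of \eqref{ins}. Let $\mathbb P$ be the Leray projection. The momentum equation shows that $\mathbb P(\rho u)\in C^1([0,T);H^1)$. The operator $\mathbb P\rho\mathbb P$ is invertible on divergence-free $H^1$ fields and is $C^1$ in time. Hence $u_t$ and $\nabla P$ are continuous with values in $H^1$, and \eqref{class} holds. Uniqueness in this class follows from the usual $L^2$ estimate for the difference of two solutions, as in \cite{CK}.

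\begin{proof}[Proof of Theorem \ref{th1} and Theorem \ref{th2}{\rm(a)}]
For $\|u_0\|_{H^{s+1}}\le1$, \eqref{N} gives $\|\cN_K(0)\|_\E\le C\|u_0\|_{H^{s+1}}$. Apply Lemma \ref{ift} at $\Phi_*=0$, using Lemma \ref{map} and Proposition \ref{pr}(1). If $\|u_0\|_{H^{s+1}}\le\eta$, we obtain a zero with
\[
\|\Phi\|_\E\le C\|u_0\|_{H^{s+1}},
\]
where $\eta$ and $C$ do not depend on $K$. For finite $K$ this is a global strong solution. The estimate \eqref{lip} follows from \eqref{grad}, since $\|GA\|_{L^\infty}\le C\|G\|_\cH$. For $K=\infty$ it is a global regular solution of \eqref{eff}, by Lemma \ref{zero}.

Now let $u_0$ be arbitrary. At $\Phi=0$, the expressions to which the multipliers in \eqref{N} are applied are Lipschitz in time with values in $\cH$, uniformly in $K$. By causality, $\|\cN_K(0)\|_{\E(0,T)}\le CT^{1/4}$ for $T\le1$. Proposition \ref{pr}(2) and Lemma \ref{ift} give a zero on an interval independent of $K$, including $K=\infty$.

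The statement about large density follows from \eqref{scaling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}{\rm(b)}]
By Lemma \ref{zero}, the regular solution corresponds to a zero $\Phi_*\in\E(0,T)$ of $\cN_\infty$. We take $\delta$ small enough for Proposition \ref{pr}(3). By Lemma \ref{map}, $\cN_{nI}(\Phi_*)\to0$. Lemma \ref{ift} then gives, for large $n$, a zero $\Phi_n$ of $\cN_{nI}$ with
\[
\|\Phi_n-\Phi_*\|_\E\le C\|\cN_{nI}(\Phi_*)\|_\E\to0.
\]
It defines the strong solution $(\rho_n,u_n)$ on $[0,T)$.

By \eqref{param} and \eqref{strong}, the associated Lagrangian velocities and the matrices $A_n$ converge in $L^\infty(0,T;\cH)$, and $G_n\to G$ in $L^1(0,T;\cH)$. Convergence in $\cH$ implies uniform convergence on $\T^6$, and so on the leaves $\{(x,nx)\}$. Together with \eqref{grad}, this proves \eqref{conv}.

Finally, change $(\varrho,u_0)$ by at most $\eta_0$ in $\cH\times H^{s+1}$. By Lemma \ref{map}, $\cN_{nI}(\Phi_*)$ and $D\cN_{nI}(\Phi_*)$ change by at most $C\eta_0$, uniformly in $n$. So Lemma \ref{ift} still applies for small $\eta_0$ and large $n$.
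\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $(U,p)$ solve the two-dimensional Navier--Stokes equations on $\T^2$ with constant density $\langle\varrho\rangle$, constant viscosity $\langle m\rangle$ and initial velocity $U_0$. Normalize $p$ to have mean zero. This solution is global and smooth, and $\nabla U$, $p$ and their material derivatives decay exponentially in every Sobolev norm.

Let $X$ be the flow of $(U,0)$ on $\T^3$, and put
\[
v=(U,0)\circ X,\qquad v_1=0,\qquad q=p\circ X.
\]
Then $\tr(GA)=0$, $A^\top e_3=e_3$ and $(GA)^\sym e_3=0$. Since $m$ depends on $y$ only through $y_3$,
\[
\dv_y(SA^\top)=\partial_{y_3}(Se_3)=-\partial_{y_3}q\;e_3=0.
\]
Also $\langle SA^\top\rangle=(2\langle m\rangle(GA)^\sym-qI)A^\top$. So the first equation of \eqref{eff} is the Lagrangian form of the equation for $U$.

The spatial derivatives of $X$ stay bounded, because those of $U$ are integrable in time. Hence $G$, $G_t$, $q$, $q_t$ and $v_t$ decay exponentially in $\cH$, and the solution is regular on $(0,\infty)$. Theorem \ref{th2}(b) with $T=\infty$ completes the proof.
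\end{proof}

\begin{proof}[Proof of the formulas in Remark \ref{euler}]
Put $\bar F=\nabla_xX$. Then $\det\bar F=\langle\det F\rangle=1$. Since $\dv_y(SA^\top)=0$ and $F-\bar F$ is a periodic gradient,
\[
\langle SA^\top\rangle\bar F^\top=\langle SA^\top F^\top\rangle=\langle S\rangle.
\]
The first equation of \eqref{eff} is therefore $\rho^*(u_t+u\cdot\nabla u)=\dv(\langle S\rangle\circ X^{-1})$.

Fix $(t,x)$. The map $y\mapsto Y=\bar Fy+\int_0^tv_1\,dt'$ preserves volume and sends $\T^3$ onto the deformed cell $\mathbb R^3/2\pi\bar F\Z^3$. In the variable $Y$, the matrix $GA$ is the gradient of the velocity $(\nabla_xv)y+v_1$. By \eqref{null}, its mean is $(\nabla_xv)\bar F^{-1}=(\nabla u)\circ X$. So $GA=(\nabla u)\circ X+\nabla_Yw$ with $w$ periodic and divergence free, and the cell equation reads $\dv_YS=0$. This is the Euler--Lagrange equation, at $E=(\nabla u)^\sym\circ X$, of
\[
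E:\mathbb AE=\min_{\dv_Yw=0}\big\langle 2m\,|E+(\nabla_Yw)^\sym|^2\big\rangle .
\]
Hence $\langle S\rangle=\mathbb AE-\langle q\rangle I$, which proves \eqref{effeuler}.

For layers, the solution does not depend on $(y_1,y_2)$. Indeed, translations in these variables preserve the data, and \eqref{conv}, applied to a regular solution and its translate, shows that they coincide. The deformed cell is then layered with normal $\nu$, and the minimizer depends only on $\nu\cdot Y$. It changes only the shear component $E\nu-(\nu\cdot E\nu)\nu$. For that component the arithmetic mean of $m$ is replaced by the harmonic mean, which gives \eqref{lam}.
\end{proof}

\end{document}
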